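\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[T2A,OT1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Reg}{\operatorname{Reg}}
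\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}

\begin{document}

\title[The Birch--Swinnerton-Dyer formula by level raising]
{The $p$-part of the Birch--Swinnerton-Dyer formula in rank one by level raising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $p$-part of the Birch--Swinnerton-Dyer formula for a semistable elliptic curve $E/\bQ$ of analytic rank one, when $p>3$ and $E[p]$ is irreducible and ramified at some prime other than $p$. Multiplicative reduction at $p$ is allowed. We construct one newform of analytic rank zero, congruent to $E$ modulo a large power of $p$, and show that the formula for $E$ is equivalent to the known formula for that newform.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a semistable elliptic curve $E/\bQ$, with conductor $N$ and newform $f\in S_2(\Gamma_0(N))$ \cite{Wil,TW}. If $L(E,s)$ has a simple zero at $s=1$, then $E(\bQ)$ has rank one and $\Sha(E/\bQ)$ is finite, by Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}. In this note we give a new proof of the following result on the leading term, which is the statement of Castella's \cite[Thm.~A]{Cas}.

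\begin{ThmA}
Suppose that $E/\bQ$ is semistable of conductor $N$ and that $\ord_{s=1}L(E,s)=1$. Let $p>3$ be a prime for which $E[p]$ is an irreducible $G_\bQ$-module. When $p\mid N$, suppose also that $E[p]$ is ramified at a prime $q\neq p$. Then
\[
\ord_p\left(\frac{L'(E,1)}{\Reg(E/\bQ)\cdot\Omega_E}\right)
=\ord_p\biggl(\#\Sha(E/\bQ)\prod_{v\mid N}c_v(E/\bQ)\biggr).
\]
Here $\Reg(E/\bQ)$ is the regulator, $\Omega_E$ is the N\'eron period, and the $c_v(E/\bQ)$ are the Tamagawa numbers.
\end{ThmA}

\begin{rem}
If $p\nmid N$, such a prime $q$ always exists: otherwise level lowering \cite{Rib90} would produce a cusp form of weight $2$ and level $1$.
\end{rem}

For $p\nmid N$ the theorem is due to Jetchev--Skinner--Wan \cite{JSW}. For $p\mid N$, the argument of \cite{Cas} uses a specialization of a Hida family that need not exist. Castella's erratum \cite{Cas-err} repairs it under further local hypotheses, while allowing primes of additive reduction. A recent preprint of OpenAI \cite{OAI} announces the full formula for every elliptic curve over $\bQ$ of analytic rank at most one. That statement contains Theorem~A, but its proof is much longer: it combines Kato's classes, Selmer complexes in many variables, CM measures and theta series. We use none of these results.

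\medskip

The method of \cite{JSW} and \cite{Cas} rests, beyond Gross--Zagier and Kolyvagin, on four ingredients:
\begin{enumerate}
\item a control theorem for an anticyclotomic Selmer group;
\item results on the main conjecture for this group, which in \cite{Cas} come from Eisenstein congruences on $\mathrm{GU}(3,1)$, Euler systems and Hida theory;
\item a $p$-adic Waldspurger formula;
\item the $p$-part of the Birch--Swinnerton-Dyer formula in rank \emph{zero}.
\end{enumerate}
We keep only (4). Instead of applying it to a quadratic twist of $E$, we apply it to a newform $g$ of level $NR$ congruent to $f$ modulo $p^n$, for $n$ large. Our other tools are the formulas of Gross and Gross--Zagier and theorems on modular curves and Galois representations that go back to the proof of Fermat's Last Theorem or earlier. The reduction to (4) involves no Iwasawa theory and no Shimura curves, and it treats all types of reduction at $p$ together.

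\medskip

Fix an imaginary quadratic field $K$, with character $\chi$, in which all primes of $N$ split. We arrange that exactly one prime $\ell\mid R$ is inert in $K$, and that $a_r(g)=-\chi(r)$ for every prime $r\mid R$. In Sections~\ref{sec:Selmer} and \ref{sec:Joch} we prove that, up to $p$-adic units,
\[
\#\Sel(g)=\#\Sha(E/\bQ),\qquad
\frac{L(g,1)}{\Omega_g^+}=c_\ell(g)\cdot\frac{L'(E,1)}{\Reg(E/\bQ)\cdot\Omega_E}.
\]
The form $g$ is constructed in Section~\ref{sec:raising}. The prime $\ell$ changes the sign of the functional equation. The other primes of $R$ are needed to lift $E[p^n]$ to characteristic zero. Because they split in $K$ and have $a_r(g)=-1$, they change no Selmer group and contribute only powers of $2$ to the $L$-values, however many of them there are.

\medskip

\noindent\emph{Sources of the ideas.} Passing to rank zero by level raising is the method of W.~Zhang \cite{Zha}, Skinner--Zhang \cite{SZ} and Berti--Bertolini--Venerucci \cite{BBV}, who obtain cases of the rank one formula under restrictions on the Tamagawa numbers and on the reduction at $p$. It rests on the Jochnowitz congruences of Bertolini--Darmon \cite{BD} and Vatsal \cite{Vat}. Sweeting \cite{Swe}, in work on Kolyvagin's conjecture for $p\nmid N$, used Ramakrishna's method \cite{Ram02} to produce rank zero newforms congruent to $f$ modulo $p^n$. The papers \cite{BBV} and \cite{Swe} are the closest to ours. Section~\ref{sec:raising} is a version of Ramakrishna's method (compare \cite{CP}), with a local device taken from \cite{HR,FKP}. The proof of Theorem~\ref{thm:Selmer} follows \cite{GP}, and Lemma~\ref{lem:period} is a variant of a formula of Ribet--Takahashi \cite{RT}. The link between Ihara's lemma and supersingular points, which lies behind Lemma~\ref{lem:Lang}, is due to Ihara and Ribet \cite{Rib84}. What appears to be new is the above choice of auxiliary primes and signs, together with the use of the single map \eqref{eq:Pi} to make all the analytic comparisons exact.

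\section{Selmer groups}\label{sec:Selmer}

\subsection{Definitions}\label{sec:defs}

Throughout, $E$, $p$ and $q$ are as in Theorem~A and the remark after it. Fix an isomorphism $\bC\simeq\overline{\bQ}_p$, and write $a\sim b$ if $a,b\in\bC^\times$ have the same $p$-adic valuation. Let $\varepsilon$ be the $p$-adic cyclotomic character, $G_v$ a decomposition group at a prime $v$, and $\Frob_v$ an arithmetic Frobenius.

Inertia at $q$ acts on $E[p]$ through a group of order $p$. As $E[p]$ is irreducible and $p\geqslant5$, the representation $\rho:G_\bQ\to\GL_2(\bZ_p)$ on $T_pE$ is therefore surjective (\cite[Prop.~15]{Ser72}, \cite[Ch.~IV, \S3.4]{Ser68}). Cyclic isogenies from $E$ over $\bQ$ have degree prime to $p$, so we may assume that $E$ is the optimal curve in its isogeny class.

Fix a generator $P$ of $E(\bQ)$ modulo torsion. Since $E$ has root number $-1$, by \cite{FH} we can also fix an imaginary quadratic field $K$, of discriminant $-D<-4$ and character $\chi$, such that
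\[
\text{every prime dividing $2Np$ splits in $K$, and }L(E,\chi,1)\neq0.
\]
The phrase \emph{for $n$ large} will mean for $n$ above a bound that depends only on $E$, $p$ and $K$.

Let $g\in S_2(\Gamma_0(M))$ be a newform of square-free level, with coefficients in $\bZ_p$ and residual representation $E[p]$; for instance $g=f$. Let $V_g$ be its $p$-adic representation, with determinant $\varepsilon$, and let $T_g\subset V_g$ be a stable lattice, which is unique up to scaling. At a prime $v\mid M$ there is an exact sequence of $G_v$-modules
\begin{equation}\label{eq:Tate}
0\longrightarrow T_{g,v}^+\simeq\bZ_p(\lambda\varepsilon)\longrightarrow T_g\longrightarrow\bZ_p(\lambda)\longrightarrow0,
\end{equation}
where $\lambda$ is unramified and $\lambda(\Frob_v)=a_v(g)=\pm1$. Its class
\[
Q_v(g)\in H^1(\bQ_v,\bZ_p(1))=\varprojlim\bQ_v^\times/(\bQ_v^\times)^{p^m}
\]
is defined up to an exponent in $\bZ_p^\times$, and $\ord_vQ_v(g)\neq0$. For $g=f$ it is the Tate parameter of $E$. The Tamagawa factor of $T_g$ at $v$ is
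\begin{equation}\label{eq:Tam}
c_v(g)=\begin{cases}\#\bZ_p/(\ord_vQ_v(g))&\text{if }a_v(g)=1,\\ 1&\text{if }a_v(g)=-1.\end{cases}
\end{equation}
In particular $c_v(f)\sim c_v(E/\bQ)$.

Let $\Sel(g)\subset H^1(\bQ,V_g/T_g)$ be the Bloch--Kato Selmer group \cite{BK}. Let $H^1_{\rm f}(\bQ_v,T_g)$ be the preimage of $H^1_{\rm f}(\bQ_v,V_g)$, and let $\cF_v(g)$ be its image in $H^1(\bQ_v,T_g/p^n)$. Since $E(\bQ)[p]=0$,
\[
\Sel(g)[p^n]=\{z\in H^1(\bQ,T_g/p^n):z_v\in\cF_v(g)\text{ for all }v\}.
\]
The group $\cF_v(f)$ is the Kummer image of $E(\bQ_v)/p^n$, and so is its own annihilator under local duality.

\begin{lem}\label{lem:local}
The group $\cF_v(g)$ consists of
\begin{enumerate}
\item the unramified classes, if $v\nmid Mp$;
\item the flat classes for the unique finite flat model of $T_g/p^n$ over $\bZ_p$, if $v=p\nmid M$;
\item the classes coming from $H^1(\bQ_v,T^+_{g,v}/p^n)$, if $v\mid M$.
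\end{enumerate}
\end{lem}

\begin{proof}
The first two cases are standard; see \cite[\S\S3--4]{BK}, and \cite{Ray} for the uniqueness of the model. Let $v\mid M$. Then $H^1_{\rm f}(\bQ_v,V_g)$ is the image of $H^1(\bQ_v,\bQ_p(\lambda\varepsilon))$. Indeed, if $v\neq p$ then $H^1(\bQ_v,V_g)=0$. If $v=p$ both spaces are lines, and both contain the image of $H^1_{\rm f}(\bQ_p,\bQ_p(\lambda\varepsilon))$, which is nonzero because $\ord_pQ_p(g)\neq0$.

The group $H^0(\bQ_v,\bQ_p/\bZ_p(\lambda))$ is divisible. Hence $H^1(\bQ_v,\bZ_p(\lambda))$ is torsion-free, and by local duality so is $H^2(\bQ_v,T^+_{g,v})$. The first fact shows that $H^1_{\rm f}(\bQ_v,T_g)$ is the image of $H^1(\bQ_v,T^+_{g,v})$. The second shows that $H^1(\bQ_v,T^+_{g,v})$ maps onto $H^1(\bQ_v,T^+_{g,v}/p^n)$.
\end{proof}

\begin{defn}\label{def:approx}
An \emph{$n$-approximation} of $E$ is a newform $g$ as above, of level $M=NR$ with $R$ prime to $6NpD$, together with a $G_\bQ$-isomorphism $T_g/p^n\simeq E[p^n]$, such that:
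\begin{enumerate}
\item[(a)] for each $v\mid N$, $a_v(g)=a_v(f)$ and the isomorphism takes $T^+_{g,v}/p^n$ to $T^+_{f,v}/p^n$;
\item[(b)] for each prime $r\mid R$, $r\equiv2\pmod p$ and $a_r(g)=-\chi(r)$;
\item[(c)] exactly one prime $\ell\mid R$ is inert in $K$, and $P\notin pE(\bF_\ell)$.
\end{enumerate}
\end{defn}

We show in Section~\ref{sec:raising} that $n$-approximations exist.

\subsection{Comparison theorems}

\begin{lem}\label{lem:cong}
Let $g$ be an $n$-approximation of $E$.
\begin{enumerate}
\item Modulo $p^n$, we have $a_v(f)\equiv a_v(g)$ for all primes $v\nmid R$, and $a_r(f)\equiv-\chi(r)(r+1)$ for all primes $r\mid R$.
\item For $n$ large, $\prod_{v\mid M}c_v(g)\sim c_\ell(g)\prod_{v\mid N}c_v(E/\bQ)$.
\item For $n$ large, if $p\mid N$ and $a_p(f)=1$, then $\log_pQ_p(g)\neq0$, where $\log_pp=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\mid N$, (1) is part of (a). At primes not dividing $Np$, compare the traces of Frobenius on $T_g/p^n\simeq E[p^n]$, using \eqref{eq:Tate} at the primes of $R$. If $v=p\nmid N$, consider the special fibre of the unique finite flat model of this module. By the Eichler--Shimura relation, the sum of Frobenius and Verschiebung acts on it both as $a_p(f)$ and as $a_p(g)$. This proves (1).

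By (a), for $v\mid N$ we can normalize $Q_v(g)$ so that it agrees with $Q_v(f)$ modulo $p^n$-th powers. Thus $c_v(g)=c_v(f)$ for $n$ large. By (b), $c_r(g)=1$ for $r\mid R/\ell$, and (2) follows. Finally, the Tate parameter $Q_p(f)$ is transcendental \cite{BDGP}, so $\log_pQ_p(f)\neq0$. Since $\log_pQ_p(g)\equiv\log_pQ_p(f)\pmod{p^n}$, we get (3).
\end{proof}

\begin{thm}\label{thm:Selmer}
For $n$ large, every $n$-approximation $g$ satisfies $\#\Sel(g)=\#\Sha(E/\bQ)[p^\infty]$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:local} and (a), $\cF_v(g)=\cF_v(f)$ for $v\nmid R$. If $r\mid R/\ell$, the eigenvalues of $\Frob_r$ on $E[p]$ are $-1$ and $-2$. Neither is $1$, so $H^1(\bQ_r,E[p^n])=0$. The local conditions for $f$ and $g$ therefore differ only at $\ell$.

Since $\ell\not\equiv1\pmod p$, the sequence \eqref{eq:Tate} splits the unramified $G_\ell$-module $E[p^n]$ as $\mu_{p^n}\oplus\bZ/p^n$. By Lemma~\ref{lem:local},
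\[
\cF_\ell(g)=H^1(\bQ_\ell,\mu_{p^n}),\qquad\cF_\ell(f)=H^1(\bQ_\ell,\bZ/p^n),
\]
and these meet trivially. Moreover, by (c),
\begin{equation}\label{eq:cyclic}
\cF_\ell(f)\simeq E(\bF_\ell)/p^n\text{ is cyclic of order $p^n$, generated by $P$.}
\end{equation}
Let $z\in\Sel(g)[p^n]$. The local pairings of $z$ with the Kummer class of $P$ sum to zero, and they vanish away from $\ell$. Hence $z_\ell$ annihilates $\cF_\ell(f)$, so $z_\ell\in\cF_\ell(f)\cap\cF_\ell(g)=0$. We obtain an exact sequence
\[
0\longrightarrow\Sel(g)[p^n]\longrightarrow\Sel(f)[p^n]\longrightarrow\cF_\ell(f)\longrightarrow0.
\]
The middle term has order $p^n\cdot\#\Sha(E/\bQ)[p^n]$. If $p^n>\#\Sha(E/\bQ)[p^\infty]$, it follows that $\Sel(g)[p^n]$ has order $\#\Sha(E/\bQ)[p^\infty]$. Then $\Sel(g)$ has no element of order $p^n$, and so equals $\Sel(g)[p^n]$.
\end{proof}

\section{A Jochnowitz congruence}\label{sec:Joch}

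In this section $g$ is an $n$-approximation of level $M=NR$, and $s$ is the number of prime factors of $R$. Let $H=H^1(X_0(M)(\bC),\bZ_p)$, identified with \'etale cohomology. Let $H_g\subset H$ be the submodule on which all the operators $T_v$ and $U_v$ act as they do on $g$. It is saturated in $H$ and isomorphic to $T_g(-1)$. Choose bases $\delta_g^\pm$ of its two eigenlines for complex conjugation. The \emph{canonical periods} $\Omega_g^\pm$ are defined, up to $p$-adic units, by
\[
[\omega_g]=\Omega_g^+\delta_g^++\Omega_g^-\delta_g^-,\qquad\omega_g=2\pi i\,g(z)\,dz.
\]
Define $\delta_E^\pm$ and $\Omega_E^\pm$ in the same way from $H^1(E(\bC),\bZ_p)$ and a N\'eron differential $\omega_E$. Then $\Omega_E^+\sim\Omega_E$.

\begin{thm}\label{thm:Joch}
For $n$ large, we have $L(g,1)\neq0$ and
\[
\frac{L(g,1)}{\Omega_g^+}\sim c_\ell(g)\cdot\frac{L'(E,1)}{\Reg(E/\bQ)\cdot\Omega_E}.
\]
\end{thm}

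\subsection*{A parametrization of level $M$}

Let $\pi:X_0(N)\to E$ be the optimal parametrization, with $\pi(\infty)=0$. Then $\pi^*\omega_E=c\,\omega_f$ with $c\sim1$ \cite[Cor.~4.1]{Maz}. Write $\beta_d$ for any degeneracy map induced by $z\mapsto dz$, and set
\begin{equation}\label{eq:Pi}
\Pi=\sum_{d\mid R}\chi(d)\,\pi\circ\beta_d:\ X_0(M)\longrightarrow E.
\end{equation}
This morphism is defined over $\bQ$. Since $\rho$ is surjective, we can fix a prime $v_0\nmid Mp$ with $a_{v_0}(f)\not\equiv v_0+1\pmod p$. We use two classical theorems.
\begin{itemize}
\item \emph{Ihara's lemma} (\cite[\S4]{Rib84}, \cite[\S4.5]{DDT}). For a prime $r\nmid M_1$, the kernel of
\[
\beta_1^*+\beta_r^*:H^1(X_0(M_1)(\bC),\bF_p)^2\longrightarrow H^1(X_0(M_1r)(\bC),\bF_p)
\]
is killed by $T_v-v-1$ for every prime $v\nmid M_1r$.
\item \emph{Multiplicity one} (Mazur, Ribet, Wiles; see \cite[Thm.~2.1]{Wil}). Let $\mathfrak m$ be a maximal ideal of the Hecke algebra of level $M$, of odd residue characteristic $p$, whose Galois representation is irreducible. Suppose that $p\nmid M$, or that $p\,\|\,M$ and $\mathfrak m$ is ordinary with distinct characters on $G_p$. Then $(H/p)[\mathfrak m]$ has dimension two over the residue field.
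\end{itemize}
The second theorem applies to the maximal ideal of $g$, because the two characters in \eqref{eq:Tate} are distinct modulo $p$ when $v=p$.

\begin{prop}\label{prop:Pi}
The map $\Pi^*:H^1(E(\bC),\bZ/p^n)\to H/p^n$ is injective, with image $H_g/p^n$.
\end{prop}

\begin{proof}
The map $\Pi^*$ is obtained from $\pi^*$ by applying $\beta_1^*+\chi(r)\beta_r^*$ for each $r\mid R$ in turn. By optimality $\pi^*$ is injective modulo $p$. At each stage $T_{v_0}$ acts on the image as $a_{v_0}(f)$, so injectivity is preserved by Ihara's lemma. Thus $\Pi^*$ is injective modulo $p$, and hence modulo $p^n$.

For $r\mid R$ we have $U_r\beta_1^*=\beta_1^*T_r-\beta_r^*$ and $U_r\beta_r^*=r\beta_1^*$. Put $a=-\chi(r)=a_r(g)$. If $T_r\eta=a(r+1)\eta$, then
\[
U_r(\beta_1^*-a\beta_r^*)\eta=a(\beta_1^*-a\beta_r^*)\eta.
\]
The Hecke operators at other primes commute with $\beta_1^*$ and $\beta_r^*$. By Lemma~\ref{lem:cong}(1), the image of $\Pi^*$ therefore lies in the submodule $H'\subset H/p^n$ on which all Hecke operators act as on $g$. By multiplicity one, $\#H'[p]\leqslant p^2$, so $\#H'\leqslant p^{2n}$. The image of $\Pi^*$ and $H_g/p^n$ are submodules of $H'$ of order $p^{2n}$, so both equal $H'$.
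\end{proof}

We apply this proposition twice: at the real place and at $\ell$.

\subsection*{The quadratic twist}

Put $b=\sqrt D\,L(E,\chi,1)/\Omega_E^-$, a nonzero number independent of $g$.

\begin{lem}\label{lem:twist}
If $n>\ord_pb$, then $\sqrt D\,L(g,\chi,1)/\Omega_g^-\sim b$.
\end{lem}

\begin{proof}
As $D$ is prime to $M$, the modular symbol $\theta_M=\sum_{a\bmod D}\chi(a)\{0,a/D\}$ lies in $H_1(X_0(M)(\bC),\bZ)$. It is odd under complex conjugation. Birch's formula gives
\[
\Omega_g^-\cdot\delta_g^-(\theta_M)=\int_{\theta_M}\omega_g=\pm\sqrt{-D}\,L(g,\chi,1),
\]
and likewise $\int_{\theta_N}\omega_f=\pm\sqrt{-D}\,L(E,\chi,1)$. Since $\beta_{d*}\theta_M=\chi(d)\theta_N$, we have $\Pi_*\theta_M=2^s\pi_*\theta_N$. Hence
\[
\Omega_E^-\cdot(\Pi^*\delta_E^-)(\theta_M)=\pm2^sc\sqrt{-D}\,L(E,\chi,1),
\]
so $(\Pi^*\delta_E^-)(\theta_M)\sim b$. By Proposition~\ref{prop:Pi}, $\Pi^*\delta_E^-$ is congruent modulo $p^n$ to a unit multiple of $\delta_g^-$. Therefore $\delta_g^-(\theta_M)\sim b$.
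\end{proof}

\subsection*{Reduction modulo $\ell$}

Put $M'=M/\ell$, let $\Sigma$ be the set of supersingular points of $X_0(M')_{\overline{\bF}_\ell}$, and let $F$ denote the $\ell$-power Frobenius. For $x\in\Sigma$ put $w_x=\frac12\#\mathrm{Aut}(x)$. For $v\nmid M$, the operator $T_v$ acts on functions on $\Sigma$. It acts on constants as $v+1$, and it is self-adjoint for the pairing
\[
\langle\phi,\psi\rangle=\sum_{x\in\Sigma}w_x^{-1}\phi(x)\psi(x).
\]

We recall the Deligne--Rapoport model of $X_0(M)$ over $\bZ_\ell$ (\cite[VI.6]{DR}, \cite[\S\S2--3]{Rib90}). Its special fibre consists of two copies $C_1,C_2$ of $X_0(M')_{\bF_\ell}$. Each $x\in\Sigma$ on $C_1$ is glued to $Fx$ on $C_2$, giving a node of thickness $w_x$. The pair of maps $(\beta_1,\beta_\ell)$ restricts to $(\mathrm{id},F)$ on $C_1$ and to $(F,\mathrm{id})$ on $C_2$. The first cohomology of the dual graph is
\[
Y=\bZ_p^\Sigma/\{\text{constants}\}.
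\]
Specialization embeds $Y$ in $H$ as a saturated submodule, compatibly with the $T_v$ for $v\nmid M$. Write $[\psi]\in Y$ for the class of a function $\psi$. Let $\sigma$ be an element of inertia at $\ell$ that generates its quotient $\bZ_p(1)$. The Picard--Lefschetz formula \cite[Exp.~IX and XV]{SGA7} says that, for a fixed unit $u_0$,
\begin{equation}\label{eq:PL}
(\sigma-1)h=u_0\sum_{x\in\Sigma}w_x\,(h\cup[\mathbf 1_x])\,[\mathbf 1_x]\qquad(h\in H).
\end{equation}

Choose a basis $e_1,e_2$ of $H_g\simeq T_g(-1)$ such that $e_1$ spans $T^+_{g,\ell}(-1)$. By \eqref{eq:Tate} and \eqref{eq:Tam},
\begin{equation}\label{eq:mono}
(\sigma-1)e_2=te_1,\qquad t\sim c_\ell(g).
\end{equation}
Since $Y$ is saturated, \eqref{eq:PL} shows that $e_1\in Y$. Lift $e_1$ to a function on $\Sigma$, apply $T_{v_0}-v_0-1$, and divide by the unit $a_{v_0}(g)-v_0-1$. This gives a function $\phi_g:\Sigma\to\bZ_p$ with $[\phi_g]=e_1$ and $T_v\phi_g=a_v(g)\phi_g$ for all $v\nmid M$. By self-adjointness, $\phi_g$ is orthogonal to the constants.

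\begin{lem}\label{lem:period}
Let $\|\omega_g\|^2=i\int_{X_0(M)(\bC)}\omega_g\wedge\overline{\omega}_g$. Then $\|\omega_g\|^2\sim\Omega_g^+\Omega_g^-\,c_\ell(g)\,\langle\phi_g,\phi_g\rangle$.
\end{lem}

\begin{proof}
The coefficients of $g$ are real, so $[\overline\omega_g]=\Omega_g^+\delta_g^+-\Omega_g^-\delta_g^-$. Hence
\[
\|\omega_g\|^2\sim\Omega_g^+\Omega_g^-(\delta_g^+\cup\delta_g^-)\sim\Omega_g^+\Omega_g^-(e_2\cup e_1).
\]
The functional $\langle\,\cdot\,,\phi_g\rangle$ is well defined on $Y$. Apply it to \eqref{eq:PL} with $h=e_2$. By \eqref{eq:mono} we obtain $t\langle\phi_g,\phi_g\rangle=u_0\,(e_2\cup e_1)$.
\end{proof}

Put $\pi'=\sum_{d\mid R/\ell}\pi\circ\beta_d:X_0(M')\to E$, so that $\Pi=\pi'\circ\beta_1-\pi'\circ\beta_\ell$. By the N\'eron property $\pi'$ extends over $\bZ_\ell$, and hence so does $\Pi$. By \eqref{eq:cyclic} there is a homomorphism $\kappa:E(\bF_\ell)\to\bZ/p^n$ with $\kappa(P)=1$. The points of $\Sigma$ are defined over $\bF_{\ell^2}$, so we can define
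\[
\phi:\Sigma\longrightarrow\bZ/p^n,\qquad\phi(x)=\kappa\bigl((1+F)\pi'(x)\bigr).
\]

\begin{lem}\label{lem:Lang}
There is $u\in\bZ_p^\times$ such that $\phi\equiv u\phi_g\pmod{p^n}$.
\end{lem}

\begin{proof}
The Lang isogeny $1-F:E_{\bF_\ell}\to E_{\bF_\ell}$ is a geometrically connected torsor under $E(\bF_\ell)$. Its pushout along $\kappa$ gives a $G_\ell$-invariant class $\xi$ of order $p^n$ in
\[
H^1(E_{\overline{\bF}_\ell},\bZ/p^n)=H^1(E(\bC),\bZ/p^n).
\]
By Proposition~\ref{prop:Pi}, $\Pi^*\xi$ is a $G_\ell$-invariant element of order $p^n$ in $H_g/p^n$. The group $G_\ell$ acts on $H_g/\bZ_pe_1$ through $\varepsilon^{-1}$, which is nontrivial modulo $p$. Hence $\Pi^*\xi$ is a unit multiple of $e_1$.

We now compute $\Pi^*\xi$ on the special fibre. There $\Pi$ equals $(1-F)\pi'$ on $C_1$ and $(F-1)\pi'$ on $C_2$. The pullback of the Lang torsor therefore has the section $\pi'$ over $C_1$ and the section $-\pi'$ over $C_2$. At the node indexed by $x$, these sections differ by $\pi'(x)+\pi'(Fx)$. So $\Pi^*\xi$ comes from the dual graph, and equals $\pm[\phi]\in Y/p^n$.

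It follows that $\phi-u\phi_g$ is constant modulo $p^n$ for some unit $u$. Since $\pi'(\infty)=0$, we have $\pi'(T_{v_0}x)=a_{v_0}(f)\pi'(x)$. Thus $\phi$ and $\phi_g$ are both eigenfunctions of $T_{v_0}$ modulo $p^n$, with eigenvalue $a_{v_0}(f)$. The constant is therefore killed by the unit $a_{v_0}(f)-v_0-1$, and so is zero.
\end{proof}

\subsection*{Special values}

\begin{proof}[Proof of Theorem~\ref{thm:Joch}]
Fix, independently of $g$, an ideal $\mathfrak N\subset\cO_K$ with $\cO_K/\mathfrak N\simeq\bZ/N$. Let
\[
y_K=\sum_{[\fa]\in\mathrm{Pic}(\cO_K)}\pi(\bC/\fa,\mathfrak N^{-1}\fa/\fa)\in E(K)
\]
be the Heegner point. The Gross--Zagier formula (\cite{GZ}, \cite[Thm.~1.1]{CST}) reads
\[
L'(E,1)L(E,\chi,1)=\frac{\|\omega_E\|^2}{c^2\sqrt D}\,\hat h_K(y_K),
\]
where $\hat h_K$ is the N\'eron--Tate height over $K$ and $\|\omega_E\|^2=i\int_{E(\bC)}\omega_E\wedge\overline\omega_E\sim\Omega_E^+\Omega_E^-$. So $y_K$ has infinite order, and $E(K)$ has rank one by \cite{Kol}. Modulo torsion we thus have $2y_K=y_K+\overline y_K=jP$ for an integer $j\neq0$, and
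\begin{equation}\label{eq:GZ}
\frac{L'(E,1)}{\Reg(E/\bQ)\cdot\Omega_E}\cdot b\sim j^2.
\end{equation}

All primes of $M'$ split in $K$, so there is an ideal $\mathfrak M\subset\mathfrak N$ with $\cO_K/\mathfrak M\simeq\bZ/M'$. Let $x_\fa$ be the reduction of the Heegner point $(\bC/\fa,\mathfrak M^{-1}\fa/\fa)\in X_0(M')$ at a fixed place above $\ell$. It lies in $\Sigma$, since $\ell$ is inert. Deuring's correspondence identifies $\Sigma$ with the class set of an Eichler order of level $M'$ in the quaternion algebra ramified at $\ell$ and $\infty$. It identifies $\fa\mapsto x_\fa$ with the map induced by an embedding of $\cO_K$ in that order (see \cite{Gro,BD}). Gross's formula, in the form \cite[Thm.~1.2]{CST}, therefore reads
\begin{equation}\label{eq:Gross}
L(g,1)L(g,\chi,1)=\frac{\|\omega_g\|^2}{\sqrt D}\cdot\frac{\bigl(\sum_{[\fa]}\phi_g(x_\fa)\bigr)^2}{\langle\phi_g,\phi_g\rangle}.
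\end{equation}
No complex conjugates are needed here, because $\phi_g$ is a multiple of a real function.

For each $d\mid R/\ell$, the map $\beta_d$ takes the divisor of these Heegner points of level $M'$ to the divisor of level $N$ that defines $y_K$. Hence $\sum\pi'(x_\fa)$ is the reduction of $2^{s-1}y_K$. Frobenius at $\ell$ induces complex conjugation on $K$, and the torsion of $E(\bQ)$ has order prime to $p$. It follows that
\[
\sum_{[\fa]}\phi(x_\fa)=2^{s-1}\kappa(y_K+\overline y_K)=2^{s-1}j\quad\text{in }\bZ/p^n.
\]
Suppose $n>\max(\ord_pj,\ord_pb)$. Then $\sum\phi_g(x_\fa)\sim j$ by Lemma~\ref{lem:Lang}. Substituting this and Lemmas~\ref{lem:twist} and \ref{lem:period} into \eqref{eq:Gross}, we find that $L(g,1)\neq0$ and
\[
\frac{L(g,1)}{\Omega_g^+}\cdot b\sim c_\ell(g)\,j^2.
\]
Comparison with \eqref{eq:GZ} proves the theorem.
\end{proof}

\section{Level raising}\label{sec:raising}

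\begin{thm}\label{thm:exist}
For $n$ large, $E$ has an $n$-approximation.
\end{thm}

We lift $\rho$ modulo $p^{2n}$ to a suitable $p$-adic representation and then apply Wiles's theorem. Let $\mathrm{ad}^0\rho$ be the module of trace zero matrices over $\bZ_p$, with $G_\bQ$ acting by conjugation, and let $W=\mathrm{ad}^0\rho/p$. Its Cartier dual is $W(1)$. For $v\mid N$ the $G_v$-module $V_f$ is a nonsplit extension of distinct characters, so its only endomorphisms are scalars. Hence
\[
B_v=H^0(G_v,\mathrm{ad}^0\rho\otimes\bQ_p/\bZ_p)
\]
is finite. We take any $n\geqslant1$ such that $p^nB_v=0$ for all $v\mid N$.

\subsection*{Auxiliary primes}

Let $\cK=K(E[p^{2n}])$ and $G=\Gal(\cK/\bQ)$. Since $K$ is ramified at a prime not dividing $Np$, the pair $(\rho,\chi)$ identifies $G$ with $\GL_2(\bZ/p^{2n})\times\{\pm1\}$. Call a prime $r\nmid6NpD$ \emph{auxiliary} if $\Frob_r$ is conjugate in $G$ to one of
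\[
\sigma_+=\bigl(-\mathrm{diag}(2,1),\,1\bigr),\qquad\sigma_-=\bigl(\mathrm{diag}(2,1),\,-1\bigr).
\]
Then $r\equiv2\pmod{p^{2n}}$, and $\rho|_{G_r}\simeq\lambda\varepsilon\oplus\lambda$ modulo $p^{2n}$, with $\lambda$ unramified and $\lambda(\Frob_r)=-\chi(r)$.

\begin{lem}\label{lem:Cheb}
\leavevmode
\begin{enumerate}
\item There is an auxiliary prime $\ell$, inert in $K$, with $P\notin pE(\bF_\ell)$.
\item Given nonzero classes in $H^1(\bQ,W)$ and $H^1(\bQ,W(1))$, there are infinitely many auxiliary primes, split in $K$, at which both classes have nonzero restriction.
\end{enumerate}
\end{lem}

\begin{proof}
The $G$-modules $W$, $E[p]$ and $W(1)$ are irreducible. The scalar matrix $2$ acts on them as $1$, $2$ and $4$. So they are pairwise nonisomorphic, and $H^1(G,E[p])=H^1(G,W(1))=0$.

We check that $H^1(G,W)=0$ as well. Let $z$ be a cocycle on $\GL_2(\bZ/p^{2n})$. On the kernel of reduction modulo $p$, it is an equivariant homomorphism, and it factors through the Frattini quotient $M_2(\bF_p)=W\oplus\bF_p$. Let $\nu=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Since $(\nu-1)^3=0$ on $W$, we have $z(\nu^p)=(\nu-1)^{p-1}z(\nu)=0$. The image of $\nu^p$ in $M_2(\bF_p)$ is a nonzero element of $W$, so the homomorphism vanishes and $z$ comes from $\GL_2(\bF_p)$. Let $U\subset\GL_2(\bF_p)$ be the Sylow subgroup generated by $\nu$. Restriction embeds $H^1(\GL_2(\bF_p),W)$ in the part of
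\[
H^1(U,W)=\mathrm{Hom}(U,W/(\nu-1)W)
\]
fixed by the diagonal matrices. But $\mathrm{diag}(2,1)$ acts on this line as $1/4\neq1$.

For (1), consider the Kummer cocycle of $P$, with values in $Z=E[p]$, and a lift $\sigma\in G_\bQ$ of $\sigma_-$. For (2), consider the direct sum of the two cocycles, with values in $Z=W\oplus W(1)$, and a lift $\sigma$ of $\sigma_+$. In either case call the cocycle $z$. By the vanishing just proved, each component of $z$ is nonzero on $G_\cK$. The image $z(G_\cK)$ is a $G$-submodule, so it is all of $Z$. On each irreducible summand of $Z$, the element $\sigma$ has eigenvalue $1$. Since $z(\tau\sigma)=z(\tau)+z(\sigma)$ for $\tau\in G_\cK$, we can choose $\tau$ so that no component of $z(\tau\sigma)$ lies in the image of $\sigma-1$. By Chebotarev's theorem, infinitely many primes have Frobenius $\tau\sigma$ in the extension of $\cK$ cut out by $z$. They have the required properties.
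\end{proof}

\subsection*{Local conditions}

Let $v$ be an auxiliary prime or a divisor of $Np$, and let $m\geqslant2n$. A \emph{lift of level $m$} is a continuous homomorphism $G_v\to\GL_2(\bZ/p^m)$ with determinant $\varepsilon$ that is congruent to $\rho$ modulo $p^{2n}$. We define the \emph{permitted} lifts in three cases.
\begin{enumerate}
\item[(A)] If $v\mid N$ and $v\neq p$, they are those conjugate to $\rho\bmod p^m$ by a matrix $\equiv1\pmod{p^n}$.
\item[(B)] If $v$ is auxiliary or $v=p\mid N$, work in a basis in which $\rho|_{G_v}$ has the shape $\left(\begin{smallmatrix}\lambda\varepsilon&*\\0&\lambda\end{smallmatrix}\right)$ modulo $p^{2n}$, taking the basis adapted to \eqref{eq:Tate} if $v=p$. They are those conjugate to a representation of this shape by a matrix $\equiv1\pmod{p^n}$.
\item[(C)] If $v=p\nmid N$, they are the finite flat lifts.
\end{enumerate}

\begin{lem}\label{lem:def}
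Each permitted lift of level $m$ is the reduction of a permitted lift of level $m+1$. Moreover, there is a subspace $\cL_v\subset H^1(G_v,W)$, independent of $m$, such that:
\begin{enumerate}
\item $\dim\cL_v-\dim H^0(G_v,W)$ is $1$ if $v=p$, and $0$ otherwise;
\item if $\rho'$ is a permitted lift of level $m+1$, and $z$ is a cocycle with class in $\cL_v$, then $(1+p^mz)\rho'$ is permitted.
\end{enumerate}
For auxiliary $v$, the space $\cL_v$ contains no nonzero unramified class.
\end{lem}

\begin{proof}
\emph{Case} (A). To lift, lift the conjugating matrix. Let $\cL_v$ be the image of the connecting map $B_v/pB_v\hookrightarrow H^1(G_v,W)$. Since $B_v$ is finite and $B_v[p]=H^0(G_v,W)$, (1) holds. Since $p^nB_v=0$, each cocycle with class in $\cL_v$ has the form
\[
z(\sigma)=p^{-n}\bigl(A-\rho(\sigma)A\rho(\sigma)^{-1}\bigr)\bmod p,
\]
where $A\in\mathrm{ad}^0\rho$ is fixed by $G_v$ modulo $p^n$. Put $\gamma=1+p^{m-n}A$, so that $\gamma\equiv1\pmod{p^n}$. As $\rho'\equiv\rho\pmod{p^{n+1}}$, we have
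\[
\rho'(\sigma)\gamma\rho'(\sigma)^{-1}\equiv\gamma-p^mz(\sigma)\equiv(1-p^mz(\sigma))\gamma\pmod{p^{m+1}}.
\]
Thus $(1+p^mz)\rho'=\gamma\rho'\gamma^{-1}$, which proves (2).

\emph{Case} (B). A representation of the given shape amounts to a cocycle with values in $\mu_{p^m}$. Such a cocycle lifts to $\mu_{p^{m+1}}$ by Kummer theory. Let $\cL_v$ be the image of $H^1(G_v,\bF_p(1))$, where $\bF_p(1)\subset W$ is the line of strictly upper triangular matrices. A cocycle with values in this line preserves the shape, and a coboundary acts as conjugation by a matrix $\equiv1\pmod{p^m}$. This proves (2). Since $\mu_p\not\subset\bQ_v$, there is an exact sequence
\[
0\to H^0(G_v,W)\to H^0(G_v,W/\bF_p(1))\to H^1(G_v,\bF_p(1))\to\cL_v\to0,
\]
in which $H^0(G_v,W/\bF_p(1))$ is a line. The space $H^1(G_v,\bF_p(1))=\bQ_v^\times/(\bQ_v^\times)^p$ has dimension $2$ if $v=p$ and $1$ otherwise. This proves (1). If $v$ is auxiliary, then $\bF_p(1)$ is a direct summand of the $G_v$-module $W$ and has no nonzero unramified class.

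\emph{Case} (C). Take for $\cL_p$ the flat classes. The assertions then express the smoothness and the dimension of the flat deformation problem with fixed determinant. They are standard consequences of Fontaine--Laffaille theory; see \cite{Ram93} and \cite[\S2.4.1]{CHT}. (As $p$ is odd, the determinant can be fixed by an unramified twist.)
\end{proof}

\subsection*{The global lift}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Choose $\ell$ as in Lemma~\ref{lem:Cheb}(1). Let $S$ consist of the primes dividing $Np\ell$ and finitely many auxiliary primes split in $K$. Let $G_S$ be the Galois group of the maximal extension of $\bQ$ unramified outside $S\cup\{\infty\}$. Let $\Sel_S\subset H^1(G_S,W)$ and $\Sel_S^*\subset H^1(G_S,W(1))$ be defined by the conditions $\cL_v$ and $\cL_v^\perp$ at the primes $v\in S$. In the Greenberg--Wiles formula \cite[\S2.3]{DDT}, the prime $p$ contributes $1$, the real place contributes $-1$, and all other terms vanish. So $\dim\Sel_S=\dim\Sel_S^*$.

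Suppose these spaces are nonzero. Choose nonzero $z_0\in\Sel_S$ and $z^*\in\Sel_S^*$, and then a prime $r\notin S$ as in Lemma~\ref{lem:Cheb}(2). The eigenvalues of $\Frob_r$ on $W(1)$ are $1,2,4$, so $z_r^*$ spans the unramified subspace of $H^1(G_r,W(1))$. If $z\in\Sel_{S\cup\{r\}}$, global reciprocity shows that $z_r$ is orthogonal to $z_r^*$, and hence is unramified. Since $z_r\in\cL_r$, it is zero. Thus $\Sel_{S\cup\{r\}}$ is a subspace of $\Sel_S$ not containing $z_0$. Repeating this step, we may assume that $\Sel_S^*=0$. By the Poitou--Tate sequence, the first of the maps
\[
H^2(G_S,W)\longrightarrow\bigoplus_{v\in S}H^2(G_v,W),\qquad
H^1(G_S,W)\longrightarrow\bigoplus_{v\in S}H^1(G_v,W)/\cL_v
\]
is then injective, and the second is surjective.

We construct compatible representations $\rho_m:G_S\to\GL_2(\bZ/p^m)$, with determinant $\varepsilon$ and permitted at every $v\in S$, starting from $\rho_{2n}=\rho\bmod p^{2n}$. Given $\rho_m$, the obstruction to lifting it with determinant $\varepsilon$ vanishes locally by Lemma~\ref{lem:def}, and hence globally. Let $\rho'$ be such a lift. For each $v\in S$, choose a permitted lift of $\rho_m|_{G_v}$ and write it as $(1+p^mz_v)\rho'|_{G_v}$. Choose a global cocycle $z$ such that $z|_{G_v}-z_v$ has class in $\cL_v$ for all $v\in S$. By Lemma~\ref{lem:def}(2), we can take $\rho_{m+1}=(1+p^mz)\rho'$.

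Let $\rho_\infty=\varprojlim\rho_m$. By compactness, the descriptions (A) and (B) hold for $\rho_\infty$ over $\bZ_p$. In case (C), $\rho_\infty|_{G_p}$ comes from a $p$-divisible group \cite{Ray}. So $\rho_\infty$ has determinant $\varepsilon$, is flat or ordinary at $p$, and has unipotent inertia at all other primes. Its reduction $E[p]$ is irreducible and modular. These are the hypotheses of the semistable modularity lifting theorem of Wiles and Taylor--Wiles (\cite{Wil,TW}, \cite[Cor.~3.46]{DDT}). Hence $\rho_\infty$ is the representation $T_g$ of a weight $2$ newform $g$ with trivial character and coefficients in $\bZ_p$.

We read off the level of $g$ from local--global compatibility \cite{Car,Sai}. In case (A), $v$ divides the level exactly once and $a_v(g)=a_v(f)$. In case (C), $p$ does not divide the level. In case (B), either $v$ divides the level exactly once and $a_v(g)=\lambda(\Frob_v)$, or $v$ does not divide it and $a_v(g)=\pm(v+1)$. The second alternative contradicts the bound $|a_v(g)|\leqslant2\sqrt v$. So $g$ has level $NR$, where $R$ is the product of the auxiliary primes in $S$, and conditions (b) and (c) of Definition~\ref{def:approx} hold. Condition (a) holds because the conjugating matrices in (A) and (B) are $\equiv1\pmod{p^n}$.
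\end{proof}

\section{Proof of Theorem A}

We first state the rank zero formula, which is the one result we take from Iwasawa theory.

\begin{thm}\label{thm:zero}
Let $p>3$, and let $g\in S_2(\Gamma_0(M))$ be a newform of square-free level, with coefficients in $\bZ_p$ and $L(g,1)\neq0$. Suppose that $T_g/p$ is irreducible, and ramified at a prime $q\neq p$. If $p\mid M$ and $a_p(g)=1$, suppose that the $\cL$-invariant $\log_pQ_p(g)/\ord_pQ_p(g)$ is nonzero. Then
\[
\frac{L(g,1)}{\Omega_g^+}\sim\#\Sel(g)\prod_{v\mid M}c_v(g).
\]
\end{thm}

When $a_p(g)$ is a unit, and in particular whenever $p\mid M$, this is Skinner's \cite[Thm.~B]{Ski}, which rests on the work of Kato \cite{Kat} and Skinner--Urban \cite{SU}. (Our $\Omega_g^+$ absorbs the factor $-2\pi i$ written there.) When $a_p(g)$ is not a unit, it is the weight $2$ case of the Tamagawa number formula of Castella--Liu--Wan \cite[Thm.~B]{CLW}. Their hypothesis that $X^2-a_p(g)X+p$ has distinct roots holds because $a_p(g)\in p\bZ_p$. With the period $\Omega_g^+$ that formula has no factor at $p$, since $\omega_g$ is a primitive differential on the smooth model of $X_0(M)$ over $\bZ_p$ (see \cite[\S4]{BK}).

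\begin{proof}[Proof of Theorem~A]
Take $n$ large, and let $g$ be an $n$-approximation of $E$, which exists by Theorem~\ref{thm:exist}. Its residual representation is $E[p]$. We have $L(g,1)\neq0$ by Theorem~\ref{thm:Joch}, and the condition on the $\cL$-invariant holds by Lemma~\ref{lem:cong}(3). So Theorem~\ref{thm:zero} applies to $g$. Combining it with Theorem~\ref{thm:Joch}, Theorem~\ref{thm:Selmer} and Lemma~\ref{lem:cong}(2), we obtain
\begin{align*}
c_\ell(g)\cdot\frac{L'(E,1)}{\Reg(E/\bQ)\cdot\Omega_E}
\sim\frac{L(g,1)}{\Omega_g^+}
&\sim\#\Sel(g)\prod_{v\mid M}c_v(g)\\
&\sim c_\ell(g)\cdot\#\Sha(E/\bQ)\prod_{v\mid N}c_v(E/\bQ).
\end{align*}
Cancelling $c_\ell(g)$ gives the theorem.
\end{proof}

\begin{rem}
The preprint \cite{CLW} is the only unpublished result used above. It is needed only when $E$ has good supersingular reduction at $p$, a case in which Theorem~A is also in print as \cite[Thm.~1.2.1]{JSW}. For multiplicative and good ordinary $p$, the proof uses published results only.
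\end{rem}

\end{document}
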